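\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Hitting times and cutoff without the product condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
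\maketitle

\begin{abstract}
Consider a sequence of finite continuous-time Markov chains with initial distributions $\mu_n$. Hermon characterized total variation $\mu_n$-cutoff by the concentration of hitting times of large sets, assuming reversibility and the product condition.

We give a characterization with no assumption on the spectral gap. For arbitrary reversible chains and initial distributions, $\mu_n$-cutoff is equivalent to the concentration of the hitting time of one canonical shrinking target, namely the filling time from $\mu_n$ to stationarity. Moreover, the width of the mixing window and the spread of this time bound each other. We also find the exact condition under which fixed targets of every size may be used instead. It is strictly weaker than the product condition.

Both characterizations extend to non-reversible chains under a regularity condition, which holds for instance when $\rel\log(2+\rel)$ is negligible compared with the mixing time. An example shows that the logarithm cannot be improved. It also disproves two conjectures of Hermon on non-reversible chains.
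\end{abstract}

\section{Introduction}

This work builds on the papers of Basu, Hermon and Peres \cite{BHP} and of Hermon \cite{H}, which describe the cutoff phenomenon for reversible chains through hitting times. The first treats the worst starting state, and the second an arbitrary sequence of initial distributions. Earlier work of Aldous \cite{A}, Lov\'asz and Winkler \cite{LW}, Oliveira \cite{O} and Peres and Sousi \cite{PS} determines the mixing time up to constant factors from hitting times or stopping rules. Sousi and Winkler \cite{SW} did the same with moving targets.

The theorem of \cite{H} assumes the \emph{product condition}, namely that the relaxation time is of smaller order than the mixing time. From the worst starting state nothing is lost, because cutoff implies this condition. From a given start it does not. For example, the walk on the giant component of a supercritical random graph on $n$ vertices has cutoff from a typical vertex at a time of order $\log n$ \cite{BLPS}, while its relaxation time is of order $\log^2 n$. The recent sufficient condition of Pedrotti and Salez \cite{PeS} allows any initial distribution and does not need reversibility, but it implies the product condition. Here we give a necessary and sufficient condition that covers every reversible chain and every initial distribution, and we examine how far reversibility can be relaxed.

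\medskip

Throughout, $(\Omega,P,\pi)$ is an irreducible chain on a finite set with at least two points, with transition matrix $P$ and stationary distribution $\pi$. We run it in continuous time, with right-continuous paths $(X_t)$, generator $L=P-I$ and heat kernel $H_t=e^{tL}$. Measures are row vectors, $\sigma^{\pm}$ are the positive and negative parts of $\sigma$, and $\pi(f)$ is the $\pi$-mean of $f$. Stopping times may use independent randomness. Let $T_A=\inf\{t\ge0:X_t\in A\}$, and for an initial distribution $\mu$ put
\[
d_\mu(t)=\|\mu H_t-\pi\|_{\TV},\qquad
p_\mu(\alpha,t)=\max_{A:\,\pi(A)\ge\alpha}\Pr_\mu[T_A>t].
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$, $\|\cdot\|$ for the operator norm on $L^2(\pi)$, and $\Pi f=\pi(f)$. The relaxation time $\rel$ is the inverse spectral gap of $\frac12(P+P^*)$. Following \cite{H}, let
\[
t_*=\inf\{t:\|H_t-\Pi\|\le e^{-1}\}.
\]
Then $t_*\le\rel$, with equality if $P$ is normal, in particular if it is reversible. For sequences of chains we often omit the index $n$.

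\begin{definition}
Let $t_n>0$. Functions $f_n:[0,\infty)\to[0,1]$ \emph{drop at $t_n$} if $f_n(ct_n)\to1$ for every $c\in(0,1)$ and $f_n(ct_n)\to0$ for every $c>1$. A sequence of chains has a \emph{$\mu_n$-cutoff at $t_n$} if the functions $d_{\mu_n}$ drop at $t_n$. It has a \emph{$\hit_{\alpha,\mu_n}$-cutoff at $t_n$} if the functions $p_{\mu_n}(\alpha,\cdot)$ do.
\end{definition}

In this language the main theorem of \cite{H} takes the following form.\footnote{In \cite{H} the time scale is read off the chain rather than prescribed, and the deviations in (iii) are measured relative to $\E_{\mu_n}[T_{A_n}]$. We always normalize by $t_n$.}

\begin{atheorem}[Hermon]\label{thm:A}
Suppose that the chains are reversible and $\rel^{(n)}=o(t_n)$. The following are equivalent:
\begin{itemize}
\item[(i)] There is a $\mu_n$-cutoff at $t_n$.
\item[(ii)] For some $\alpha\in(0,1)$ there is a $\hit_{\alpha,\mu_n}$-cutoff at $t_n$.
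\item[(iii)] For some $\alpha\in(0,1)$, and some sets $A_n$ maximizing $\E_{\mu_n}[T_A]$ subject to $\pi_n(A)\ge\alpha$, we have $T_{A_n}/t_n\to1$ in probability.
\end{itemize}
\end{atheorem}

As noted in \cite{H}, the assumption on $\rel$ cannot simply be deleted. We remove it by letting the target shrink. Give each state $x$ the capacity $\pi(x)$, and let it absorb all the mass that reaches it until it is full. This is the classical filling scheme \cite{CO,R,BC,LW}, which in continuous time can be set up as follows.

\begin{definition}\label{def:fill}
Let $(\sigma_t)_{t\ge0}$ be the solution of the Lipschitz differential equation
\begin{equation}\label{eq:ode}
\tfrac{d}{dt}\sigma_t=\sigma_t^+L,\qquad \sigma_0=\mu-\pi,
\end{equation}
and let $D_t=\{x:\sigma_t(x)<0\}$. The \emph{filling time} $\tau$ of the chain started from $\mu$ equals $0$ with conditional probability $1\wedge\frac{\pi(X_0)}{\mu(X_0)}$ given $X_0$, and otherwise
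\[
\tau=\inf\{t\ge0:X_t\in D_t\}.
\]
We write $F_\mu(t)=\Pr_\mu[\tau>t]$.
\end{definition}

The sets $D_t$ decrease and $X_\tau$ has law $\pi$ (Lemma \ref{lem:fill}). In place of reversibility we use the following property.

\begin{definition}
A sequence of chains is \emph{regular at scale $t_n$} if
\begin{equation}\tag{R}
\limsup_{n\to\infty}\ t_n\|L_nH^{(n)}_{\eps t_n}\|<\infty\quad\text{for every }\eps>0.
\end{equation}
\end{definition}

For a reversible chain the spectral theorem gives
\begin{equation}\label{eq:rev}
\|LH_t\|\le\sup_{\lambda\ge0}\lambda e^{-\lambda t}=\frac1{et}.
\end{equation}
Hence \emph{every sequence of reversible chains is regular at every scale}, and for such chains our main theorem has no hypothesis.

\begin{maintheorem}\label{thm:main}
Let $(\Omega_n,P_n,\pi_n)$ be reversible or, more generally, regular at scale $t_n$. Let $\mu_n$ be arbitrary initial distributions, with filling times $\tau_n$. The following are equivalent:
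\begin{itemize}
\item[(i)] There is a $\mu_n$-cutoff at $t_n$.
\item[(ii)] $\tau_n/t_n\to1$ in probability.
\item[(iii)] There are sets $B_n$ with $\pi_n(B_n)\to1$, and finite stopping times $S_n$ with
\[
\|\Pr_{\mu_n}[X_{S_n}\in\cdot\,]-\pi_n\|_{\TV}\to0,
\]
such that $T_{B_n}/t_n\to1$ and $S_n/t_n\to1$ in probability.
\end{itemize}
\end{maintheorem}

Condition (iii) asks for no independence between $S_n$ and $X_{S_n}$, in contrast with the theory of strong stationary times.

For reversible chains the filling time also determines the cutoff window. Put
\[
t_{\mix,\mu}(\eps)=\inf\{t:d_\mu(t)\le\eps\},\qquad
w_{\mix,\mu}(\eps)=t_{\mix,\mu}(\eps)-t_{\mix,\mu}(1-\eps),
\]
and define $t_{\fil,\mu}$ and $w_{\fil,\mu}$ in the same way from $F_\mu$. The comparisons of \cite{BHP,H} carry an additive error of order $\rel$. The next one has none.

\begin{maintheorem}\label{thm:window}
For every reversible chain, every $\mu$ and every $0<\eps<1/36$,
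\[
\eps\, w_{\fil,\mu}(18\eps)\ \le\ w_{\mix,\mu}(\eps)\ \le\ \frac4\eps\,w_{\fil,\mu}(\eps/3).
\]
\end{maintheorem}

We now return to fixed targets. We say that the \emph{weak product condition} holds at scale $t_n$ if the stationary chain hits large sets in negligible time:
\begin{equation}\tag{W}
p_{\pi_n}(\alpha,\eps t_n)\to0\quad\text{for all }\alpha\in(0,1)\text{ and }\eps>0.
\end{equation}
Part (a) of the next theorem extends Theorem \ref{thm:A}, and part (b) shows that (W) is the exact hypothesis.

\begin{maintheorem}\label{thm:fixed}
Let the chains be reversible or, more generally, regular at scale $t_n$.
\begin{itemize}
\item[(a)] Assume {\rm(W)} and fix any $\alpha\in(0,1)$. Let $A_n$ be any maximizer of $\E_{\mu_n}[T_A\wedge2t_n]$ subject to $\pi_n(A)\ge\alpha$. The following are equivalent:
\begin{itemize}
\item[(i)] There is a $\mu_n$-cutoff at $t_n$.
\item[(ii)] There is a $\hit_{\alpha,\mu_n}$-cutoff at $t_n$.
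\item[(iii)] $T_{A_n}/t_n\to1$ in probability.
\end{itemize}
If moreover $\max_{\pi_n(A)\ge\alpha}\E_{\pi_n}[T_A]=o(t_n)$, the same holds for maximizers of $\E_{\mu_n}[T_A]$.
\item[(b)] There is a $\hit_{\alpha,\mu_n}$-cutoff at $t_n$ for every $\alpha\in(0,1)$ if and only if there is a $\mu_n$-cutoff at $t_n$ and {\rm(W)} holds.
\end{itemize}
\end{maintheorem}

\begin{proposition}\label{prop:hyp}
For arbitrary chains the following hold.
\begin{itemize}
\item[(a)] If $\pi(A)\ge\alpha$, then $\E_\pi[T_A]\le\frac2\alpha\lceil\log\frac2\alpha\rceil\,t_*$. In particular, $t_*^{(n)}=o(t_n)$ implies {\rm(W)} and the additional assumption in Theorem \ref{thm:fixed}(a).
\item[(b)] If $t_*^{(n)}\log(2+t_*^{(n)})=o(t_n)$, then {\rm(R)} holds.
\end{itemize}
\end{proposition}

Thus Theorem \ref{thm:fixed} contains Theorem \ref{thm:A}, as well as the non-reversible extension indicated in \cite[Remark 1.12]{H}.

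\begin{remark}
Condition (R) also holds at every scale under a uniform sector condition, that is, if $\langle Lf,g\rangle_\pi^2\le K\langle Lf,f\rangle_\pi\langle Lg,g\rangle_\pi$ for all $f,g$, with $K$ independent of $n$. Indeed, $\sup_t t\|LH_t\|$ is then bounded in terms of $K$ alone \cite[Chapter IX, \S1.6]{K}.
\end{remark}

\begin{remark}
Condition (W) is strictly weaker than the product condition. Attach a path of length $\lceil\log n\rceil$ to an $n$-vertex expander of bounded degree. Then $\rel$ is at least of order $\log^2n$. Yet (W) holds at scale $\log n$, since on that scale the stationary walk is unlikely to meet the path. (The hitting time description of $\rel$ in \cite{H2} conditions the chain to start outside the target, and so it does detect the path.)

Cutoff can also occur without (W). Take any sequence with a $\mu_n$-cutoff and add an independent, very slow, stationary walk on a long cycle as a second coordinate. The cutoff persists, while $p_{\mu_n}(\alpha,2t_n)\ge1-\alpha-o(1)$ for every $\alpha$. Theorems \ref{thm:main} and \ref{thm:window} cover such situations too.
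\end{remark}

Our last result shows that (R) cannot be replaced by the product condition, and that the logarithm in Proposition \ref{prop:hyp}(b) is of optimal order.

\begin{maintheorem}\label{thm:example}
There are chains with $t_*^{(n)}=\rel^{(n)}\to\infty$, and times $t_n\asymp\rel^{(n)}\log\rel^{(n)}$, with the following properties.
\begin{itemize}
\item[(a)] For every $\alpha\in(0,1)$ the functions $\max_xp_x(\alpha,\cdot)$ drop at $t_n$, whereas the functions $\max_xd_x$ drop at $\frac32t_n$.
\item[(b)] For some $\mu_n$ there is a $\hit_{\alpha,\mu_n}$-cutoff at $t_n$ for every $\alpha$, and $\tau_n/t_n\to1$ in probability, but there is no $\mu_n$-cutoff at any sequence of times.
\item[(c)] For some $\mu_n'$ there is a $\mu_n'$-cutoff at $t_n$, but $p_{\mu_n'}(\alpha,ct_n)$ and $F_{\mu_n'}(ct_n)$ tend to $1/2$ for all $\alpha\in(0,1)$ and $c\in(\frac12,1)$.
\end{itemize}
\end{maintheorem}

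Let $t_{\mix}(\eps)$ and $\hit_\alpha(\eps)$ be the first times at which $\max_xd_x$ and $\max_xp_x(\alpha,\cdot)$, respectively, are at most $\eps$. Conjecture 1.10 of \cite{H} asserts in particular that all chains satisfy
\begin{equation}\label{eq:conj1}
t_{\mix}(\eps)\le\hit_{1-\delta}(\eps-\delta)+C_\delta t_*,\qquad 0<\delta\le\eps\wedge(1-\eps).
\end{equation}
Conjecture 2.5 of \cite{H} asserts that for each $\eta\in(0,1)$ there is a $C_\eta$ such that all chains satisfy
\begin{equation}\label{eq:conj2}
\Big\|\sup_{t\ge C_\eta t_*}|H_tf|\Big\|_1\le\eta\|f\|_\infty\quad\text{whenever }\pi(f)=0.
\end{equation}

\begin{corollary}\label{cor:conj}
Both conjectures are false, even with $\rel$ in place of $t_*$.
\end{corollary}

\begin{remark}
Maximal coupling produces, for any chain, a randomized stopping time whose tail equals $d_\mu$ by construction; see \cite{C}. The filling time is a different object. By Theorem \ref{thm:example}, neither implication between (i) and (ii) of Theorem \ref{thm:main} holds for general chains.
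\end{remark}

\section{Maximal inequalities}

The use of maximal inequalities to compare hitting and mixing times comes from \cite{BHP}. We need Starr's inequality only for Theorem \ref{thm:window}.

\begin{theorem}[Starr \cite{S}; see also {\cite[Theorem 2.3]{H}}]\label{thm:starr}
For a reversible chain and any $f:\Omega\to\mathbb R$, we have $\|\sup_{t\ge0}|H_tf|\|_2\le2\|f\|_2$.
\end{theorem}

Elsewhere the following elementary substitute suffices. It holds for every chain.

\begin{lemma}\label{lem:max}
Let $B\subseteq\Omega$, $r,w\ge0$ and $g=\sup_{r\le u\le r+w}H_u1_B$. Then
\[
\pi(g)\le\pi(B)+\tfrac w2\|LH_r\|,\qquad
\|g\|_2\le(1+w\|LH_r\|)\sqrt{\pi(B)}.
\]
\end{lemma}

\begin{proof}
Pointwise, $g\le H_r1_B+\int_r^{r+w}|LH_u1_B|\,du$. For $u\ge r$ and any constant $a$ we have $LH_u1_B=H_{u-r}LH_r(1_B-a)$, whose $L^2$ norm is at most $\|LH_r\|\,\|1_B-a\|_2$. Take $a=1/2$ for the first bound and $a=0$ for the second.
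\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
By submultiplicativity, $\|H_t-\Pi\|\le e^{-\lfloor t/t_*\rfloor}$.

(a) Let $u=\lceil\log\frac2\alpha\rceil t_*$ and let $\chi$ be multiplication by $1_{A^c}$. Then
\[
\|\chi H_u\chi\|\le\pi(A^c)+\|H_u-\Pi\|\le1-\alpha/2.
\]
Hence $\Pr_\pi[T_A>ku]\le\langle1,(\chi H_u\chi)^k1\rangle_\pi\le(1-\alpha/2)^k$. Summing over $k\ge0$ gives $\E_\pi[T_A]\le2u/\alpha$.

(b) We have $LH_t=L(H_t-\Pi)$ and $\|L\|\le2$. With $\rho_n=t_n/t_*$ this gives $t_n\|LH_{\eps t_n}\|\le2e\,t_*\rho_ne^{-\eps\rho_n}$, which tends to $0$ because $\rho_n/\log(2+t_*)\to\infty$.
\end{proof}

\section{Inequalities relating mixing, filling and hitting times}

In this section the chain and $\mu$ are fixed, and we write $d=d_\mu$, $F=F_\mu$ and $\Pr=\Pr_\mu$. Reversibility is not assumed unless stated. We begin with the basic properties of the filling scheme. They are classical, and we verify them for Definition \ref{def:fill}.

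\begin{lemma}\label{lem:fill}
The sets $D_t$ decrease in $t$, and for all $x$ and $t$,
\begin{equation}\label{eq:laws}
\Pr[\tau>t,\,X_t=x]=\sigma_t^+(x),\qquad
\Pr[\tau\le t,\,X_\tau=x]=\pi(x)-\sigma_t^-(x).
\end{equation}
The function $F$ is continuous on $[0,\infty)$, $\tau$ is almost surely finite, and $X_\tau$ has law $\pi$. Moreover,
\begin{equation}\label{eq:target}
\pi(D_t)\ge F(t),\qquad t<T_{D_t}\le\tau\ \text{ on the event }\{\tau>t\}.
\end{equation}
\end{lemma}

\begin{proof}
While $\sigma_t(x)$ is negative, its derivative is $(\sigma_t^+P)(x)\ge0$. So a nonnegative coordinate never becomes negative. Therefore $D_t$ decreases, and $[0,\infty)$ splits into finitely many intervals $[a,a')$ on each of which $D_t$ is constant.

At $t=0$ both sides of \eqref{eq:laws} give the pair $((\mu-\pi)^+,\mu\wedge\pi)$. Since $D_t$ decreases, a positive finite value of $\tau$ must be a jump time of $X$. Hence the left sides of \eqref{eq:laws} are continuous in $t$. On an interval where $D_t=D$, they form a pair $(u_t,v_t)$ solving the forward equations of the chain absorbed in $D$:
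\[
u_t=0\text{ on }D,\qquad \dot u_t=u_tL\text{ on }D^c,\qquad \dot v_t=(u_tP)1_D.
\]
By \eqref{eq:ode}, the pair $(\sigma_t^+,\pi-\sigma_t^-)$ solves the same linear system. Induction over the intervals proves \eqref{eq:laws}.

Since $\sigma_t(\Omega)=0$, we get $F(t)=\sigma_t^+(\Omega)=\sigma_t^-(\Omega)\le\pi(D_t)$. If some $D_t$ is empty, then $F(t)=0$. Otherwise some $z$ lies in every $D_t$, and $\tau\le T_z$. In both cases $\tau<\infty$ almost surely. Thus $\sigma_t^-\to0$, and $X_\tau\sim\pi$ by \eqref{eq:laws}. Finally, on $\{\tau>t\}$ we have $X_u\notin D_u\supseteq D_t$ for all $u\le t$, and $X_\tau\in D_\tau\subseteq D_t$.
\end{proof}

\begin{corollary}
For all $t\ge0$ and $\delta\in(0,1)$,
\begin{gather}
d(t)\ge2F(t)-1,\label{eq:easy}\\
p_\mu(1-\delta,t)-\delta\le F(t)\le\max\{\delta,p_\mu(\delta,t)\}.\label{eq:sandwich}
\end{gather}
\end{corollary}

\begin{proof}
By \eqref{eq:target}, $\mu H_t(D_t)\le1-F(t)$ and $\pi(D_t)\ge F(t)$, which gives \eqref{eq:easy}. The upper bound in \eqref{eq:sandwich} also follows from \eqref{eq:target}. For the lower bound, note that $T_A\le\tau$ whenever $X_\tau\in A$, an event of probability $\pi(A)$.
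\end{proof}

The next three lemmas are the core of the paper. The first says that filling cannot start before mixing does.

\begin{lemma}\label{lem:early}
For $0\le s\le t$,
\begin{equation}\label{eq:early}
\Pr[\tau\le s]\le4\big(1+s\|LH_{t-s}\|\big)^2\,(1-d(t)).
\end{equation}
If the chain is reversible, then
\begin{equation}\label{eq:earlyrev}
\Pr[\tau\le t]\le16\,(1-d(t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{x:\mu H_t(x)>\pi(x)\}$, so that $1-d(t)=\pi(B)+\mu H_t(B^c)$. Put $g=\sup_{t-s\le u\le t}H_u1_B$. On the event $\{\tau\le s,\ g(X_\tau)\le1/2\}$, the conditional probability of $X_t\notin B$ given the past at time $\tau$ is at least $1/2$. As $X_\tau\sim\pi$,
\[
\Pr[\tau\le s]\le\pi(\{g>1/2\})+2\mu H_t(B^c)\le4\|g\|_2^2+2\mu H_t(B^c).
\]
Now use Lemma \ref{lem:max} for \eqref{eq:early}, and Theorem \ref{thm:starr} with $s=t$ for \eqref{eq:earlyrev}.
\end{proof}

The second lemma says that filling is nearly complete soon after mixing is. The filling rule is known to minimize truncated expectations among stopping times with a given terminal law (see \cite{CP} for diffusions). The lemma is a stable version of this property, localized to a time window. Its proof is a comparison of occupation measures, in the spirit of the theory of the divisible sandpile \cite{LeP}.

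\begin{lemma}\label{lem:late}
For $s,w\ge0$ and $r>0$,
\[
F(s+r)\le\Pr[\tau<s]+d(s+w)+\frac wr.
\]
\end{lemma}

\begin{proof}
Define signed measures
\[
Z_u=\int_s^{s+u}\sigma_v^+\,dv-\int_s^{s+w}\mu H_v\,dv,\qquad
\xi=\sigma_s+\mu H_{s+w}-\mu H_s.
\]
Integrating \eqref{eq:ode} and the forward equation gives $\sigma_{s+u}=Z_uL+\xi$.

Let $B_u=\{x:Z_u(x)>0\}$. If $x\in B_u$, then $\sigma_v(x)>0$ for some $v\le s+u$, so $\sigma_{s+u}(x)\ge0$ by Lemma \ref{lem:fill}. Also, since $P$ is stochastic,
\[
(Z_uL)(B_u)=(Z_uP)(B_u)-Z_u^+(\Omega)\le0.
\]
The function $u\mapsto Z_u^+(\Omega)$ is Lipschitz and vanishes at $0$. For almost every $u$,
\[
\tfrac d{du}Z_u^+(\Omega)=\sigma_{s+u}^+(B_u)=\sigma_{s+u}(B_u)
=(Z_uL)(B_u)+\xi(B_u)\le\xi^+(\Omega).
\]
Since $F$ is non-increasing, it follows that
\[
rF(s+r)-w\le\int_s^{s+r}F(v)\,dv-w=Z_r(\Omega)\le r\,\xi^+(\Omega).
\]
It remains to check that $\xi^+(\Omega)\le d(s+w)+\Pr[\tau<s]$. For $s=0$ this holds because $\xi=\mu H_w-\pi$. For $s>0$, the bound $\sigma_s^+\le\mu H_s$ from \eqref{eq:laws} gives
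\[
\xi\le(\mu H_{s+w}-\pi)+(\pi-\sigma_s^-).
\]
The last bracket is a nonnegative measure of mass $\Pr[\tau\le s]=\Pr[\tau<s]$.
\end{proof}

The third lemma is a localized form of the de-randomization argument of Aldous \cite{A}.

\begin{lemma}\label{lem:derand}
Let $S$ be a finite stopping time and let $\nu$ be the law of $X_S$. For $s,w,r\ge0$,
\[
d(s+w+r)\le\Pr\big[S\notin[s,s+w]\big]+\|\nu-\pi\|_{\TV}+\tfrac w2\|LH_r\|.
\]
\end{lemma}

\begin{proof}
Let $t=s+w+r$, fix $B\subseteq\Omega$, and let $g$ be as in Lemma \ref{lem:max}. If $S\in[s,s+w]$, then $t-S\in[r,r+w]$. The strong Markov property therefore gives
\[
\mu H_t(B)\le\Pr\big[S\notin[s,s+w]\big]+\nu(g).
\]
Since $0\le g\le1$, we have $\nu(g)\le\pi(g)+\|\nu-\pi\|_{\TV}$. Apply Lemma \ref{lem:max} and maximize over $B$.
\end{proof}

Finally, we compare $\tau$ with hitting times of fixed sets along the same trajectory.

\begin{lemma}\label{lem:fixed}
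Let $\alpha,\beta,\delta\in(0,1)$ and $s\ge0$. Every $A$ with $\pi(A)\ge\alpha$ satisfies
\[
\Pr[T_A>\tau+s]\le p_\pi(\alpha,s).
\]
There is a set $B$ with $\pi(B)\ge\beta$ such that
\[
\Pr[\tau>T_B+s]\le\delta+\frac{p_\pi(\delta,s)}{1-\beta}.
\]
\end{lemma}

\begin{proof}
The first bound is the strong Markov property at $\tau$. For the second, take $B=\Omega$ if $F(0)\le\delta$. Otherwise choose $t$ with $F(t)=\delta$ and put $D=D_t$, so that $\pi(D)\ge\delta$. If $T_D\le t$, then $X_{T_D}\in D\subseteq D_{T_D}$ and so $\tau\le T_D$. Hence $\Pr[\tau>T_D]\le F(t)=\delta$. Let
\[
B=\Big\{x:\Pr_x[T_D>s]\le\frac{p_\pi(\delta,s)}{1-\beta}\Big\}.
\]
Markov's inequality gives $\pi(B)\ge\beta$. The strong Markov property at $T_B$ gives $\Pr[T_D>T_B+s]\le p_\pi(\delta,s)/(1-\beta)$. A union bound finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:window} and \ref{thm:fixed}}

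\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). For $c\in(0,1)$, apply \eqref{eq:early} with $s=ct_n$ and $t=\frac{1+c}2t_n$. The prefactor is bounded by (R), and $d(t)\to1$. So $\Pr[\tau_n\le ct_n]\to0$.

For $c>1$ and $\eta\in(0,1)$, apply Lemma \ref{lem:late} with $s=(1-\eta)t_n$, $w=2\eta t_n$ and $r=(c-1)t_n$. The first two terms tend to $0$, so $\limsup_nF(ct_n)\le2\eta/(c-1)$. Let $\eta\downarrow0$.

(ii)$\Rightarrow$(iii). Choose $s_n$ with $s_n/t_n\to1$ and $F(s_n)\to1$. By Lemma \ref{lem:fill}, and in particular \eqref{eq:target}, we may take $B_n=D_{s_n}$ and $S_n=\tau_n$.

(iii)$\Rightarrow$(i). For $c<1$ we have $d(ct_n)\ge\Pr[T_{B_n}>ct_n]-\pi_n(B_n^c)\to1$. For $c>1$ put $\eps=(c-1)/2$ and let $0<\eta<\eps\wedge1$. Lemma \ref{lem:derand}, with $S=S_n$, $s=(1-\eta)t_n$, $w=2\eta t_n$ and $r=\eps t_n$, yields
\[
\limsup_nd(ct_n)\le\eta\,\limsup_n t_n\|LH_{\eps t_n}\|.
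\]
By (R), the right side tends to $0$ as $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
For the first inequality, let $s=t_{\mix,\mu}(1-\eps)$ and $w=w_{\mix,\mu}(\eps)$. By \eqref{eq:earlyrev}, $\Pr[\tau\le t]<16\eps$ for all $t<s$. Hence $t_{\fil,\mu}(1-18\eps)\ge s$ and $\Pr[\tau<s]\le16\eps$. Lemma \ref{lem:late} now gives $F(s+r)\le18\eps$ for every $r>w/\eps$. Therefore $w_{\fil,\mu}(18\eps)\le w/\eps$.

For the second, let $\delta=\eps/3$, $s=t_{\fil,\mu}(1-\delta)$ and $w=w_{\fil,\mu}(\delta)$. By \eqref{eq:easy}, $d(t)>1-2\delta$ for $0\le t<s$, so $t_{\mix,\mu}(1-\eps)\ge s$. Also $\Pr[\tau\notin[s,s+w]]\le2\delta$. For every $r>w/\delta$, Lemma \ref{lem:derand} with $S=\tau$ and \eqref{eq:rev} give
\[
d(s+w+r)\le2\delta+\frac{w}{2er}\le\eps.
\]
Thus $w_{\mix,\mu}(\eps)\le w+w/\delta\le4w/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(a)]
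By Theorem \ref{thm:main}, it suffices to show that each of (ii) and (iii) is equivalent to $\tau_n/t_n\to1$ in probability.

By (W) and a diagonal argument, there are $\delta_n\to0$ and $s_n=o(t_n)$ with $p_{\pi_n}(\delta_n,s_n)\to0$. Put $\beta=(1+\alpha)/2$. Lemma \ref{lem:fixed} provides sets $B_n$ with $\pi_n(B_n)\ge\beta$ such that
\begin{equation}\label{eq:close}
\max_{\pi_n(A)\ge\alpha}\Pr[T_A>\tau_n+s_n]\to0,\qquad
\Pr[\tau_n>T_{B_n}+s_n]\to0.
\end{equation}
So, uniformly in $t$,
\[
p_{\mu_n}(\alpha,t+s_n)\le F(t)+o(1),\qquad F(t+s_n)\le p_{\mu_n}(\alpha,t)+o(1).
\]
This settles (ii).

For (iii) we use the intersection argument of \cite[Lemma 4.8]{H}. Write $\bar T=T\wedge2t_n$, or $\bar T=T$ in the untruncated version. In either case $m_n:=\E_{\pi_n}[\bar T_{A_n}]=o(t_n)$. By Markov's inequality, the set
\[
I_n=\{x:\E_x[\bar T_{A_n}]\le m_n/(1-\beta)\}
\]
has measure at least $\beta$. So $C_n=I_n\cap B_n$ has measure at least $2\beta-1=\alpha$. The maximality of $A_n$, and then the strong Markov property at $T_{C_n}$, give
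\[
\E_{\mu_n}[(\bar T_{C_n}-\bar T_{A_n})^+]
\le\E_{\mu_n}[(\bar T_{A_n}-\bar T_{C_n})^+]\le\frac{m_n}{1-\beta}=o(t_n).
\]
Since $T_{B_n}\le T_{C_n}$, this and the second part of \eqref{eq:close} show that $(\bar\tau_n-\bar T_{A_n})^+/t_n\to0$ in probability. The first part of \eqref{eq:close} gives the same for $(\bar T_{A_n}-\bar\tau_n)^+/t_n$. Truncation at $2t_n$ does not affect whether $T/t_n\to1$ in probability, so this settles (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(b)]
One direction is part (a). Conversely, suppose that there is a $\hit_{\alpha,\mu_n}$-cutoff at $t_n$ for every $\alpha$. Letting $n\to\infty$ and then $\delta\downarrow0$ in \eqref{eq:sandwich} shows that $\tau_n/t_n\to1$ in probability. By Theorem \ref{thm:main} there is a $\mu_n$-cutoff at $t_n$.

Suppose that (W) fails. We shall find two large sets that are both first hit near time $t_n$, although the chain cannot pass quickly from either to the other. Along a subsequence there are constants $\alpha,\eps>0$ and sets $A=A_n$ with $\pi(A)\ge\alpha$ and $\Pr_\pi[T_A>\eps t_n]\ge\eps$. Define
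\[
\phi(x)=\E_x[e^{-T_A/t_n}],\qquad \gamma=\tfrac12\eps(1-e^{-\eps}),\qquad B=\{\phi\le1-\gamma\}.
\]
Then $\phi=1$ on $A$. Also $\pi(1-\phi)\ge2\gamma$, so $\pi(B)\ge\gamma$.

We have $L\phi=\phi/t_n$ off $A$ and $L\phi\le0$ on $A$. Since $\pi(L\phi)=0$, it follows that $\pi((L\phi)^-)=\pi((L\phi)^+)\le1/t_n$. Hence the martingale $M_u=\phi(X_u)-\phi(X_0)-\int_0^uL\phi(X_v)\,dv$ satisfies
\[
\E_\pi[M_w^2]=2w\langle-L\phi,\phi\rangle_\pi\le2w/t_n.
\]
Take $w=2\eta t_n$ with $\eta\in(0,1)$, and let $\Delta=\sup_{u\le w}|\phi(X_u)-\phi(X_0)|$. By Doob's inequality,
\[
\E_\pi[\Delta]\le2\sqrt{2w/t_n}+w\|L\phi\|_1\le8\sqrt\eta.
\]
So the set $J=\{x:\Pr_x[\Delta\ge\gamma]\le1/2\}$ satisfies $\pi(J^c)\le16\sqrt\eta/\gamma$. Fix $\eta$ so that this is at most $\kappa:=(\alpha\wedge\gamma)/3$.

The $\hit_{1-\kappa,\mu_n}$-cutoff provides sets $G=G_n$ with $\pi(G)\ge1-\kappa$ and $\Pr_{\mu_n}[T_G>(1-\eta)t_n]\to1$. The sets $A'=A\cap J\cap G$ and $B'=B\cap J\cap G$ have measure at least $\kappa$. By the $\hit_{\kappa,\mu_n}$-cutoff, both are hit by time $(1+\eta)t_n$ with probability tending to $1$. As both lie in $G$,
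\[
\Pr_{\mu_n}\big[|T_{A'}-T_{B'}|\le w\big]\to1.
\]
On the other hand, at time $T_{A'\cup B'}$ the chain is in $J$, and reaching the other set requires $\phi$ to change by at least $\gamma$. By the strong Markov property the last probability is at most $1/2$, a contradiction.
\end{proof}

\section{A non-reversible example}

We now prove Theorem \ref{thm:example}. We add to a walk on an expander a fast and nearly deterministic rotation along the cosets of a cyclic subgroup. The rotation visits a whole coset almost at once, so hitting times see only the walk on cosets. It contributes almost no randomness, so mixing still requires the walk on the whole group to mix.

\paragraph{The expander.}
Let $q\to\infty$ through the primes congruent to $1$ modulo $20$, and let $G=\mathrm{PSL}_2(\mathbb F_q)$, so that $|G|=q(q^2-1)/2$. By Lubotzky, Phillips and Sarnak \cite{LPS}, $G$ has a symmetric generating set of size $6$ whose adjacency operator $\mathcal A$ has norm at most $2\sqrt5$ on functions of mean zero. We let the generators act on the left. Let $u\in G$ be a unipotent element of order $q$, and let $U=\langle u\rangle$. Let $(W_t)$ be the rate-one simple random walk on $G$ started at the identity, and put
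\[
b=\tfrac32\log_5q.
\]
We need two facts, whose proofs follow Lubetzky and Peres \cite{LuP}. ``With high probability'' means with probability tending to $1$ as $q\to\infty$.

\begin{itemize}
\item[(E1)] For $0<c<c'$ there is a set $V\subseteq G$ of size $O(q^{c'})$ which, with high probability, contains $W_t$ for all $t\le cb$.
\item[(E2)] Let $a\in\{0,1\}$, and let $g_0$ be independent of $W$ and uniform on a set of size $q^a$. If $c>3-a$, then the law of $W_{cb}\,g_0$ is within $o(1)$ of uniform in total variation, uniformly in the set.
\end{itemize}

To see these, lift $W$ to the $6$-regular tree. Its distance $R_t$ from the root satisfies $R_t/t\to2/3$ almost surely. So $R_{cb}$ and $\max_{t\le cb}R_t$ are both $(c+o(1))\log_5q$ with high probability. Taking for $V$ the ball of radius $c'\log_5q$ gives (E1).

Given $R_t=k\ge1$, the lifted walk is uniform on a sphere. The corresponding non-backtracking averaging operator on $G$ is
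\[
\tfrac16\,5^{-k/2}\,(5\,\mathcal U_k-\mathcal U_{k-2})\big(\mathcal A/(2\sqrt5)\big),
\]
where $\mathcal U_k$ are the Chebyshev polynomials of the second kind and $\mathcal U_{-1}=0$. Since $|\mathcal U_k|\le k+1$ on $[-1,1]$, this operator has norm at most $(k+1)5^{-k/2}$ on functions of mean zero. The density of $g_0$ has $L^2$ norm at most $q^{(3-a)/2}$, and (E2) follows.

\paragraph{The chain.}
Let $\ell=q^2$, $m=1+\ell^2$ and $\Omega=G\times\{0,\dots,\ell-1\}$. Define a permutation of $\Omega$ by
\[
\theta(g,j)=(g,j+1)\ \text{ for }j<\ell-1,\qquad \theta(g,\ell-1)=(gu,0).
\]
Its orbits are the sets $gU\times\{0,\dots,\ell-1\}$, each of size $q\ell$. Let $\Theta$ be its transition matrix, and let $Q$ multiply the first coordinate on the left by a uniform generator. Put
\[
P=\frac{Q+\ell^2\Theta}{m},\qquad t_n=2mb,
\]
where $n$ enumerates the primes $q$. This chain is irreducible and $\pi$ is uniform. The matrices $Q$ and $\Theta$ commute. Hence the chain started at $(g_0,j_0)$ can be realized as
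\begin{equation}\label{eq:rep}
X_{mt}=\theta^{N_t}(W_tg_0,j_0),
\end{equation}
where $N$ is an independent Poisson process of rate $\ell^2$.

\begin{lemma}\label{lem:gap}
We have $m/2\le t_*=\rel\le4m$. In particular $t_n\asymp\rel\log\rel$.
\end{lemma}

\begin{proof}
As $Q$ is symmetric and commutes with the unitary $\Theta$, the matrix $P$ is normal, and $t_*=\rel$. Write
\[
m\big(I-\tfrac12(P+P^*)\big)=(I-Q)+\ell^2\big(I-\tfrac12(\Theta+\Theta^*)\big).
\]
Both summands are nonnegative and self-adjoint, and both preserve the space of functions of $j$ alone. On the orthogonal complement of this space the first summand is at least $1-\sqrt5/3>1/4$. On mean-zero functions of $j$ the second is at least $\ell^2(1-\cos(2\pi/\ell))\ge8$. So $\rel\le4m$. A nonzero $\theta$-invariant function of mean zero has Rayleigh quotient at most $2$, so $\rel\ge m/2$.
\end{proof}

Let $\nu_1$ be the point mass at $(\mathrm{id},0)$, let $\nu_2$ be uniform on $U\times\{0\}$, and let $\nu_3$ be the law of $(W_b,0)$.

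\begin{lemma}\label{lem:table}
For every $\alpha\in(0,1)$, the functions $d_\nu$ and $p_\nu(\alpha,\cdot)$ drop at the following times. The first column holds uniformly over all point masses.
\[
\begin{array}{c|ccc}
\nu&\text{point mass}&\nu_2&\nu_3\\\hline
d_\nu&3mb&2mb&2mb\\
p_\nu(\alpha,\cdot)&2mb&2mb&mb
\end{array}
\]
Moreover, for each $c<2$ there is one set of measure $1-o(1)$ which, under both $\nu_1$ and $\nu_2$, is with high probability not hit by time $cmb$.
\end{lemma}

\begin{proof}
We measure time in units of $m$, as in \eqref{eq:rep}. We first treat a starting point $(g_0,j_0)$ and the distribution $\nu_2$.

\emph{Lower bound on hitting.} Let $c<c'<2$ and take $V$ from (E1). With high probability the chain stays in $Vg_0U\times\{0,\dots,\ell-1\}$ up to time $cb$. This set has measure $O(q^{c'-2})=o(1)$ and depends only on the coset $g_0U$. This gives the lower bounds on $p_\nu$, the last assertion of the lemma, and the lower bound on $d_{\nu_2}$.

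\emph{Upper bound on hitting.} Let $2<c'<c$ and $\pi(A)\ge\alpha$. Let $\bar A$ be the set of $g\in G$ such that the $\theta$-orbit of $(g,0)$ meets $A$. It is a union of cosets $gU$ and has density at least $\alpha$. The times at which $W_tg_0\in\bar A$ do not change if $g_0$ is replaced by a uniform point of $g_0U$. Apply (E2) with $a=1$ at time $c'b$, and then Proposition \ref{prop:hyp}(a) to the walk on $G$, whose relaxation time is at most $4$. We find that with high probability $W_tg_0\in\bar A$ for some $t\in[c'b,cb-1]$.

After the first such time, the next $q\ell$ moves are all $\theta$-moves with probability at least $1-q\ell/m\ge1-1/q$. The expected duration of $q\ell$ moves is $q\ell/m\le1/q$. So with high probability the chain traverses its whole orbit, and thereby hits $A$, before time $cb$. All estimates are uniform in $A$ and in the starting point, so they also apply to $\nu_2$.

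\emph{Lower bound on mixing from a point.} Let $c<c'<3$ and take $V$ from (E1). By Chebyshev's inequality, $|N_{cb}-\ell^2cb|\le\ell\log q$ with high probability. By \eqref{eq:rep}, at time $cb$ the chain then lies with high probability in a deterministic set of size $O(q^{c'}\ell\log q)=o(|\Omega|)$.

\emph{Upper bound on mixing.} Let $c>3$ for a point mass, and $c>2$ for $\nu_2$. Given $N_{cb}$, the first coordinate is a fixed right translate of $W_{cb}\,g_0$. By (E2) it is within $o(1)$ of uniform. The second coordinate is $j_0+N_{cb}$ modulo $\ell$. For $1\le|k|\le\ell/2$, its $k$th Fourier coefficient has modulus
\[
\exp\big(-cb\,\ell^2(1-\cos(2\pi k/\ell))\big)\le e^{-8cbk^2}.
\]
So it too is within $o(1)$ of uniform, and hence so is the pair.

Finally, from $\nu_3$ the chain can be realized as $\theta^{N_t}(W_{b+t},0)$. The four arguments for a point mass apply with the time of $W$ advanced by $b$. This lowers both thresholds by $b$.
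\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The assertions on $t_*$, $\rel$ and $t_n$ follow from Lemma \ref{lem:gap}. Part (a) is the first column of Lemma \ref{lem:table}.

For (b), take $\mu_n=\frac12(\nu_1+\nu_2)$. Lemma \ref{lem:table} gives a $\hit_{\alpha,\mu_n}$-cutoff at $t_n=2mb$ for every $\alpha$. By \eqref{eq:sandwich}, $\tau_n/t_n\to1$ in probability. For $2<c<3$, however, $d_{\nu_1}(cmb)\to1$ and $d_{\nu_2}(cmb)\to0$. Hence $d_{\mu_n}(cmb)\to1/2$ on this whole range, which rules out cutoff.

For (c), take $\mu_n'=\frac12(\nu_2+\nu_3)$. At time $cmb$ with $c>2$, both components are within $o(1)$ of $\pi$. For $c<2$, both put mass $1-o(1)$ on sets of $\pi$-measure $o(1)$. So there is a $\mu_n'$-cutoff at $t_n$. For $1<c<2$ we have $p_{\nu_2}(\alpha,cmb)\to1$ and $p_{\nu_3}(\alpha,cmb)\to0$. Thus $p_{\mu_n'}(\alpha,cmb)\to1/2$ for every $\alpha$, and \eqref{eq:sandwich} gives $F_{\mu_n'}(cmb)\to1/2$.
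\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
In the example, $t_{\mix}(1/2)\sim\frac32t_n$, $\hit_{3/4}(1/4)\sim t_n$ and $t_*=\rel=o(t_n)$. This contradicts \eqref{eq:conj1}.

Suppose that \eqref{eq:conj2} holds, and apply it with $\eta=1/16$ to $f=1_B-\pi(B)$. The set on which $\sup_{t\ge C_\eta t_*}|H_tf|\le1/4$ then has measure at least $3/4$. Using the strong Markov property at its hitting time and maximizing over $B$, we get
\[
d_x(t+C_\eta t_*)\le p_x(3/4,t)+1/4\quad\text{for all }x\text{ and }t.
\]
At $t=\frac54t_n$ this contradicts Theorem \ref{thm:example}(a).
\end{proof}

\end{document}
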